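\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\con}{\operatorname{Cont}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{Finitely based and non-finitely based extensions of regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a finite regular semigroup that is orthodox or aperiodic, and suppose that the variety generated by $S$ omits the six-element Brandt monoid. We prove that $S$ is a direct factor of a finitely based finite semigroup of the same kind. This describes the strongly non-finitely based members of both classes: they are exactly the inherently non-finitely based ones. We also prove that $S$ is a direct factor of a finite semigroup of the same kind whose variety still omits the Brandt monoid, is non-finitely based and has an NP-hard membership problem.
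\end{abstract}

\section{Introduction}

A semigroup $S$ is {\em finitely based} (FB) if the variety $\var S$ that it generates can be defined by finitely many identities, and {\em non-finitely based} (NFB) if it cannot. R. McKenzie \cite{Mc} answered a question of Tarski by proving that the analogous property of finite algebras is undecidable. For finite semigroups, much effort has gone into conditions that force the absence of a finite basis; see the surveys \cite{SV,V01}. The article of O. Sapir \cite{OS} derives many such conditions from a single syntactic lemma.

The most powerful conditions are those that pass to larger varieties. A finite semigroup is {\em inherently non-finitely based} (INFB) if it lies in no FB locally finite variety. It is {\em strongly non-finitely based} (SNFB) if it lies in no variety generated by an FB finite semigroup. M. Sapir proved that the six-element Brandt monoid $B_2^1$ is INFB \cite{MS} and described all INFB finite semigroups \cite{MS1}. M. Volkov \cite[Problem 4.4]{V01} asked whether the two notions differ. S. Gusev, O. Sapir and M. Volkov \cite{GSV} showed that they do, by means of an aperiodic monoid that is not regular. This leaves the following problem.

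\begin{question} \label{q} Which finite semigroups are SNFB?
\end{question}

We answer Question \ref{q} for two classes of regular semigroups. Recall that a regular semigroup is {\em orthodox} if its idempotents form a subsemigroup, and that a finite semigroup is {\em aperiodic} if all its subgroups are trivial.

Orthodox semigroups include groups, bands and inverse semigroups. Finite groups are FB \cite{OP}, and so are finite orthodox unions of groups \cite{Ra}. L. Shevrin and M. Volkov \cite{SV} asked whether a finite orthodox semigroup is FB whenever its variety omits $B_2^1$. This is true for monoids \cite{J02}. It is false in general: J. Kad'ourek \cite{Ka} constructed NFB finite orthodox semigroups in which every local submonoid is a band. His article is the closest earlier work. We show that the proposed statement becomes true after multiplication by a suitable finite orthodox semigroup, and that multiplication by another one always produces a counterexample.

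\begin{theorem} \label{main} Let $\mathcal K$ be the class of finite orthodox semigroups, the class of finite aperiodic regular semigroups, or the intersection of these classes. For $S \in \mathcal K$ the following are equivalent:

(i) $B_2^1 \notin \var S$;

(ii) $S$ is not INFB;

(iii) $S$ is not SNFB;

(iv) $S \times T$ is FB for some $T \in \mathcal K$;

(v) for some $T \in \mathcal K$ the variety $\var (S \times T)$ omits $B_2^1$, is NFB and has an NP-hard membership problem.
\end{theorem}

The input of the membership problem is the multiplication table of a finite semigroup. The first finite semigroup for which this problem is NP-hard was found by M. Jackson and R. McKenzie \cite{JM}. At the end of \cite{OS} it is singled out as an example that probably lies beyond the method of that article. Later Jackson \cite{J15} proved NP-hardness for $B_2^1$. We know of no earlier example that is regular and not INFB.

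The implications (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) and (v) $\Rightarrow$ (i) are immediate, and (ii) $\Rightarrow$ (i) holds because $B_2^1$ is INFB. We prove (i) $\Rightarrow$ (iv) in Theorem \ref{cover}. The tool is a construction that preserves the finite basis property (Theorem \ref{basis}). It is a variant of the Karnofsky--Rhodes expansion \cite{KR}, and we apply it alternately on the two sides, in the spirit of L. Pol\'ak's theory of completely regular varieties \cite{Po}. We prove (i) $\Rightarrow$ (v) in Theorem \ref{hard} by passing to a quotient of the same construction. The idea of translating graph homomorphisms into variety membership comes from \cite{JM}.

We do not give an algorithm that recognizes the FB members of $\mathcal K$, and we do not answer Question \ref{q} for arbitrary regular semigroups.

\section{Regular semigroups that avoid the Brandt monoid}

We refer to \cite{Ho} for Green's relations. We often use the fact that in a finite semigroup $ab \mathrel{\mathcal J} a$ implies $ab \gR a$, and dually. Throughout, $S^1$ is $S$ with a new identity element $1$ adjoined. Words are written in bold, and $\con({\bf w})$ is the set of variables of $\bf w$. A {\em subword} consists of consecutive letters.

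A semigroup $S$ is {\em locally completely regular} (LCR) if $eSe$ is a union of groups for each idempotent $e$. We call $n \ge 2$ a {\em period} for a finite semigroup $S$ if $n$ is divisible by the exponent of every subgroup of $S$.

\begin{fact} \label{lcr} A finite regular semigroup $S$ is LCR if and only if $B_2^1 \notin \var S$. In this case, for every period $n$ it satisfies
\begin{equation} \label{e1}
x^{n+2} \approx x^2, \qquad (xy)^{n+1}x \approx xyx.
\end{equation}
\end{fact}

\begin{proof} Suppose that $S$ is LCR. Let $x \in S$, $y \in S^1$ and $e=xx'$, where $x'$ is an inverse of $x$. Since $xye \in eSe$, we have $(xye)^{n+1}=xye$. Multiplying by $x$ on the right gives both identities. The second one fails in $B_2^1$ for $x=1$.

Conversely, suppose that $B_2^1$ does not divide $S \times S$. Then in each monoid $eSe$ every $\mathcal D$-class with an idempotent is a union of groups (see \cite[Section 3]{GSV}). Since $eSe$ is regular, each of its $\mathcal D$-classes has an idempotent.
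\end{proof}

In particular, the class of finite regular LCR semigroups is closed under quotients. It is evidently closed under finite direct products. The next two facts are known.

\begin{fact} \label{gamma} (i) \cite[Section 6.2]{Ho} The least inverse semigroup congruence $\gamma$ on an orthodox semigroup is contained in $\mathcal D$ and meets $\mathcal H$ trivially.

(ii) \cite[Section II.4]{Pe} An inverse LCR semigroup is a subdirect product of groups and Brandt semigroups.
\end{fact}

\begin{fact} \label{base} (i) \cite{Tr2} The five-element semigroup $A_2$ is FB.

(ii) \cite{OP,Tr1,Re,V19} Every Brandt semigroup over a finite group $\Gamma$, with at least two indices, is FB. It generates the same variety as $B_2 \times \Gamma$.
\end{fact}

We use the following description of $B_2$ and $A_2$. Let $\triangleright$ be a relation on $\{0,1\}$. Adjoin a zero to $\{0,1\}^2$, and let $(i,j)(i',j')$ be $(i,j')$ if $j \triangleright i'$ and zero otherwise. If $\triangleright$ is equality, this semigroup is $B_2$. If $j \triangleright i$ means that $j$ and $i$ are not both $1$, it is $A_2$. We consider only these two relations, and write $C$ for the resulting semigroup.

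A {\em colouring} assigns two colours $x^-,x^+ \in \{0,1\}$ to each variable $x$. It is {\em consistent} on $\bf w$ if $x^+ \triangleright y^-$ for every subword $xy$ of $\bf w$. This means that $\bf w$ is non-zero in $C$ under $x \mapsto (x^-,x^+)$. Hence the two sides of an identity of $C$ have the same content and the same consistent colourings.

If two words have the same first letter, the same last letter and the same subwords of length two, then they form an identity of both $B_2$ and $A_2$. For $A_2$ the converse also holds, as one sees from colourings that use the colour $1$ once or twice.

A word is {\em connected} if it has length at least two and is not a product of two non-empty words with disjoint contents. Every word is a product of connected words and single letters, with pairwise disjoint contents. Part (ii) of the next lemma goes back to G. Mashevitzky.

\begin{lemma} \label{walk} In a semigroup that satisfies (\ref{e1}), the following holds under every evaluation of the variables.

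(i) If $\bf w$ ends with $x$ and contains the subword $xa$, where $a$ is a variable, then ${\bf w}a \gR {\bf w}$.

(ii) Every connected word is a regular element.
\end{lemma}

\begin{proof} (i) If $xa$ is a suffix of $\bf w$, then $a=x$ and ${\bf w}={\bf w}a^n$. Otherwise $\bf w$ has a suffix $xa{\bf c}x$, where $\bf c$ may be empty, and ${\bf w}={\bf w}(a{\bf c}x)^n$.

(ii) Consider the digraph whose edges are the subwords of length two of a connected word $\bf w$. Let $X$ be the set of variables reachable from the last letter of $\bf w$ by a non-empty path. This set is non-empty, because the last letter also occurs earlier. Every letter of $\bf w$ that follows a letter from $X$ is in $X$. As $\bf w$ is connected, its first letter is in $X$.

So for some possibly empty word $\bf c$, all subwords of length two of $\bf wcw$ occur in $\bf w$. By (i) we have ${\bf w}={\bf wcw}d$ for some element $d$, possibly $d=1$. Therefore ${\bf w}=({\bf wc})^n{\bf w}d^n$. Since $({\bf wc})^n$ is idempotent, ${\bf w}=({\bf wc})^n{\bf w}$, and $\bf w$ is regular.
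\end{proof}

\section{A construction that preserves the finite basis property}

Put $I=\{0,1\}^2$. The first coordinate $\bar\imath$ of $i \in I$ is its {\em colour} and the second is its {\em tag}.

\begin{definition} \label{lambda} For a semigroup $T$, the set $\Lambda(T)$ consists of the {\em open} elements $(i,t,j)$ and the {\em closed} elements $\langle i,t,i' \rangle$, where $i,i' \in I$, $t \in T$ and $j \in \{0,1\}$. Every closed element is a left zero. If $j \triangleright \bar\imath'$, then
\[(i,t,j)(i',t',j')=(i,tt',j'), \qquad (i,t,j)\langle i',t',i'' \rangle=\langle i,tt',i'' \rangle.\]
If $j \triangleright \bar\imath'$ fails, then both products equal $\langle i,t,i' \rangle$.
\end{definition}

Whatever the bracketing, a product is computed by reading from the left up to the first mismatch of colours or the first closed factor. So $\Lambda(T)$ is a semigroup. The elements $((0,0),t,0)$ form a copy of $T$.

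We call a finite regular LCR semigroup $T$ {\em admissible} if $C \in \var T$ and, in the case $C=B_2$, the semigroup $T$ is orthodox.

\begin{lemma} \label{props} Let $T$ be a finite regular LCR semigroup, orthodox if $C=B_2$.

(i) The semigroup $\Lambda(T)$ is admissible, and its subgroups embed in $T$.

(ii) If $T$ is admissible and satisfies ${\bf g} \approx {\bf h}$, then $\Lambda(T)$ satisfies ${\bf g}^3 \approx {\bf g}^2{\bf h}$.
\end{lemma}

\begin{proof} (i) The idempotents are the closed elements and the elements $(i,e,j)$ with $e^2=e$ and $j \triangleright \bar\imath$. An open element $(i,t,j)$ has the inverse $(i',t',j')$, where $t'$ is an inverse of $t$, $j \triangleright \bar\imath'$ and $j' \triangleright \bar\imath$. The local submonoid at an idempotent $(i,e,j)$ consists of a copy of $eTe$ and some closed elements. The local submonoid at a closed element is trivial. If $C=B_2$, then the product of idempotents $(i,e,\bar\imath)$ and $(i',f,\bar\imath')$ is either closed or equal to the idempotent $(i,ef,\bar\imath)$. Finally, $(i,t,j) \mapsto (\bar\imath,j)$ extends to a homomorphism onto $C$ that sends the closed elements to zero.

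(ii) If the value of ${\bf g}^2$ is closed, then both sides equal it. Otherwise the variables of $\bf g$ have open values, and their colouring is consistent on ${\bf g}^2$. As $C$ satisfies ${\bf g} \approx {\bf h}$, this colouring is consistent on $\bf h$ and gives it the same initial and final colours as $\bf g$. So both sides are open and have the same outer coordinates. Their middle coordinates are equal in $T$.
\end{proof}

A {\em break} of a word is a prefix ${\bf p}a$, with $\bf p$ non-empty and $a$ a variable, such that some colouring is consistent on $\bf p$ but not on ${\bf p}a$. We list the breaks of a word by increasing length.

\begin{lemma} \label{breaks} Let $T$ be admissible and let $\Lambda(T)$ satisfy ${\bf u} \approx {\bf v}$. Then $\bf u$ and $\bf v$ have the same first letter. Their lists of breaks have the form ${\bf p}_1a_1, \dots, {\bf p}_sa_s$ and ${\bf p}'_1a_1, \dots, {\bf p}'_sa_s$, where $T$ satisfies ${\bf p}_j \approx {\bf p}'_j$ for every $j$.
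\end{lemma}

\begin{proof} The value of a word records the tag of its first letter. This gives the first assertion.

Let ${\bf p}a$ be a break of $\bf u$ and fix a colouring that witnesses it. Send each variable $x$ to $((x^-,\tau(x)),\psi(x),x^+)$, where the tags $\tau(x)$ and the elements $\psi(x) \in T$ are arbitrary. The value of $\bf u$ is closed and records $\psi({\bf p})$ and $\tau(a)$. Hence the colouring is inconsistent on $\bf v$. Let ${\bf p}'a'$ be the shortest prefix of $\bf v$ on which it is inconsistent. This break does not depend on $\psi$ or $\tau$. So $a'=a$ and $T$ satisfies ${\bf p} \approx {\bf p}'$.

By symmetry, every break of $\bf v$ is matched in this way with a break of $\bf u$. Matched words $\bf p$ and ${\bf p}'$ have the same set of consistent colourings, since $C \in \var T$. Along either list of breaks these sets strictly decrease. Therefore the matching is an order-preserving bijection.
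\end{proof}

\begin{theorem} \label{basis} If an admissible semigroup $T$ is FB, then $\Lambda(T)$ is FB. More precisely, let $n$ be a period for $T$. Take a finite basis of $T$ and two new variables $a$ and $b$. Let $\Delta$ consist of the identities
\[{\bf p} \approx {\bf q}, \quad a{\bf p} \approx a{\bf q}, \quad {\bf p}b \approx {\bf q}b, \quad a{\bf p}b \approx a{\bf q}b\]
such that ${\bf p} \approx {\bf q}$ or ${\bf q} \approx {\bf p}$ is in this basis. Then $\Lambda(T)$ has a basis $\Sigma$ that consists of (\ref{e1}), the identities
\begin{equation} \label{e2}
{\bf g}^3 \approx {\bf g}^2{\bf h} \qquad \text{for } ({\bf g} \approx {\bf h}) \in \Delta,
\end{equation}
and, when $C=B_2$, the identity
\begin{equation} \label{e3}
(x^ny^n)^2 \approx x^ny^n.
\end{equation}
\end{theorem}

\begin{proof} By Fact \ref{lcr} and Lemma \ref{props}, the set $\Sigma$ holds in $\Lambda(T)$ and therefore in $T$. Let $F$ be the free semigroup of countable rank in the variety defined by $\Sigma$. We write ${\bf u} \equiv {\bf v}$ if the words $\bf u$ and $\bf v$ are equal in $F$. Note that $n$th powers are idempotent in $F$.

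\begin{claim} \label{c1} If ${\bf prp} \equiv {\bf p}$ and $T$ satisfies ${\bf p} \approx {\bf p}'$, then ${\bf p} \equiv {\bf prp}'$.
\end{claim}

\begin{proof} Put ${\bf g}={\bf rp}$ and ${\bf h}={\bf rp}'$. There is a sequence ${\bf g}={\bf g}_0, \dots, {\bf g}_l={\bf h}$ in which each pair $({\bf g}_i,{\bf g}_{i+1})$ is a substitution instance of an identity from $\Delta$. Put ${\bf e}_i={\bf g}_i^n$. By (\ref{e2}) we have ${\bf e}_i{\bf g}_{i+1} \equiv {\bf g}_i{\bf e}_i$. Applying this $n$ times gives ${\bf e}_i{\bf e}_{i+1} \equiv {\bf e}_i$. So ${\bf e}_0{\bf e}_i \equiv {\bf e}_0$ for all $i$, and
\[{\bf e}_0{\bf g}_{i+1} \equiv {\bf e}_0{\bf e}_i{\bf g}_{i+1} \equiv {\bf e}_0{\bf e}_i{\bf g}_i \equiv {\bf e}_0{\bf g}_i.\]
Thus ${\bf g}^{n+1} \equiv {\bf g}^n{\bf h}$. Since $\bf g$ is idempotent in $F$, this says that ${\bf rp} \equiv {\bf rprp}'$. Now multiply by $\bf p$ on the left.
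\end{proof}

In the next two claims $\bf z$ is a non-empty word, and ${\bf q},{\bf q}'$ are possibly empty words such that neither $\bf zq$ nor ${\bf zq}'$ has a break longer than $\bf z$.

\begin{claim} \label{c2} If ${\bf qq}'$ is non-empty, then ${\bf z}={\bf z}_0{\bf y}$, with ${\bf z}_0$ possibly empty, where

(a) $\con({\bf qq}') \subseteq \con({\bf y})$ and $\con({\bf z}_0) \cap \con({\bf y})=\emptyset$;

(b) in $F$ the word $\bf y$ is regular and ${\bf yq} \gR {\bf y} \gR {\bf yq}'$.
\end{claim}

\begin{proof} Factor $\bf z$ into connected words and single letters with pairwise disjoint contents.

{\bf Case 1:} $C=A_2$. If $\bf p$ ends with $x$ and does not contain $xa$, then ${\bf p}a$ is a break: let $x^+=a^-=1$ and let all other colours be $0$. So every subword of length two of $\bf zq$ or ${\bf zq}'$ occurs in $\bf z$. Let $\bf y$ be the last factor of $\bf z$. A subword of $\bf z$ that begins with a variable of $\bf y$ is a subword of $\bf y$. This gives (a) and shows that $\bf y$ is not a single letter. Now (b) follows from Lemma \ref{walk}.

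{\bf Case 2:} $C=B_2$. Let $t$ be the last single-letter factor and let $\bf y$ be the part of $\bf z$ after it. If there is no such factor, put ${\bf y}={\bf z}$. Give the colour $1$ to $t^+$ and to both ends of every variable of $\bf y$, and let all other colours be $0$. This colouring is consistent on $\bf z$, and hence on $\bf zq$ and ${\bf zq}'$. This proves (a). In particular, $\bf y$ is non-empty.

By (\ref{e3}) the idempotents of $F$ form a subsemigroup. So do its regular elements: if $cc'c=c$ and $dd'd=d$, then $cd(d'c')cd=c(c'cdd')^2d=cd$. The word $\bf y$ is a product of connected words, and by (a) so is $\bf yq$. Lemma \ref{walk} therefore gives words $\bf r$ and $\bf s$ with
\[{\bf yq}\,{\bf r}\,{\bf yq} \equiv {\bf yq}, \qquad {\bf ysy} \equiv {\bf y}.\]

We show that ${\bf yq} \gR {\bf y}$ under every evaluation in $T$. A colouring that is consistent on $\bf y$ can be made consistent on $\bf z$ by recolouring the variables of ${\bf z}_0$ with one colour. Hence it is consistent on $\bf yq$. It follows that if $\bf y$ is non-zero in a Brandt semigroup, then so is $\bf yq$; otherwise we could colour the indices so as to separate the two that fail to match. Thus ${\bf yq} \gR {\bf y}$ in every Brandt semigroup and in every group. In an inverse semigroup $c \gR d$ means $cc^{-1}=dd^{-1}$. So by Fact \ref{gamma} the same relation holds in $T/\gamma$. Since $\gamma \subseteq \mathcal D$, the values of $\bf yq$ and $\bf y$ are $\mathcal J$-related in $T$, and therefore $\mathcal R$-related.

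Consequently, $T$ satisfies ${\bf y} \approx {\bf yqry}$. Claim \ref{c1} yields ${\bf y} \equiv ({\bf ys})\,{\bf y}\,({\bf qry})$. Iterating, we get ${\bf y} \equiv ({\bf ys})^n\,{\bf y}\,({\bf qry})^n$, and so ${\bf y} \equiv {\bf y}({\bf qry})^n$. Hence ${\bf yq} \gR {\bf y}$ in $F$. The same argument applies to ${\bf q}'$.
\end{proof}

\begin{claim} \label{c3} If $T$ satisfies ${\bf zq} \approx {\bf zq}'$, then ${\bf zq} \equiv {\bf zq}'$.
\end{claim}

\begin{proof} We may assume that ${\bf qq}'$ is non-empty. Take $\bf y$ from Claim \ref{c2} and $\bf s$ with ${\bf ysy} \equiv {\bf y}$. Substituting $\bf ys$ for each variable of ${\bf z}_0$, we see that $T$ satisfies ${\bf p} \approx {\bf p}'$, where ${\bf p}={\bf yq}$ and ${\bf p}'={\bf yq}'$. The element $\bf p$ of $F$ is $\mathcal R$-related to a regular element, so ${\bf prp} \equiv {\bf p}$ for some $\bf r$. Claim \ref{c1} gives ${\bf p} \equiv {\bf prp}'$. Since ${\bf p}' \gR {\bf p}$, we also have ${\bf prp}' \equiv {\bf p}'$. So ${\bf z}_0{\bf p} \equiv {\bf z}_0{\bf p}'$.
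\end{proof}

Now let ${\bf u} \approx {\bf v}$ hold in $\Lambda(T)$. We use the notation of Lemma \ref{breaks}. In addition, let ${\bf p}_0$ and ${\bf p}'_0$ be empty, let $a_0$ be the common first letter, and put ${\bf p}_{s+1}={\bf u}$ and ${\bf p}'_{s+1}={\bf v}$. We prove ${\bf p}_j \equiv {\bf p}'_j$ by induction on $j$.

Write ${\bf p}_{j+1}={\bf p}_ja_j{\bf q}$ and ${\bf p}'_{j+1}={\bf p}'_ja_j{\bf q}'$, and put ${\bf z}={\bf p}_ja_j$. By induction ${\bf p}'_{j+1} \equiv {\bf zq}'$. Replacing the prefix ${\bf p}'_j$ of a word by ${\bf p}_j$ does not change its consistent colourings. Hence neither $\bf zq$ nor ${\bf zq}'$ has a break longer than $\bf z$. Since $T$ satisfies ${\bf zq} \approx {\bf zq}'$, Claim \ref{c3} gives ${\bf p}_{j+1} \equiv {\bf p}'_{j+1}$. For $j=s$ this is ${\bf u} \equiv {\bf v}$.
\end{proof}

\section{Finitely based extensions}

\begin{lemma} \label{step} Let $T$ be admissible and FB. Let $S$ be a finite regular LCR semigroup, orthodox if $C=B_2$. Suppose that $\theta \subseteq \mathcal L$ is a congruence on $S$ that meets $\mathcal H$ trivially, and that $S/\theta \in \var T$. Then $S \in \var \Lambda(T)$.
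\end{lemma}

\begin{proof} We check the basis from Theorem \ref{basis} with a common period $n$ for $S$ and $T$. Only (\ref{e2}) needs an argument. The values $g$ and $h$ of $\bf g$ and $\bf h$ in $S$ are $\theta$-related. So $g^3$ and $g^2h$ are $\theta$-related and hence $\mathcal L$-related. By (\ref{e1}) we have $g^3 \gR g^2$. Thus $g^2h \mathrel{\mathcal J} g^2$, which gives $g^2h \gR g^2 \gR g^3$. Therefore $g^3$ and $g^2h$ are related by $\theta \cap \mathcal H$, and so they are equal.
\end{proof}

The next lemma is part of J. Rhodes's analysis of minimal congruences on finite semigroups. We include the short proof.

\begin{lemma} \label{minimal} Let $\theta$ be a minimal non-trivial congruence on a finite regular semigroup. If $\theta \subseteq \mathcal J$, then $\theta \subseteq \mathcal L$ or $\theta \subseteq \mathcal R$.
\end{lemma}

\begin{proof} Let $J$ be minimal among the $\mathcal J$-classes on which $\theta$ is non-trivial. The Rees congruence of the ideal generated by $J$ meets $\theta$ non-trivially, so it contains $\theta$. Hence any two distinct $\theta$-related elements lie in $J$.

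The relation $\theta \cap \mathcal L$ is compatible with right multiplication. If it contains $(x,y)$ and $sx \ne sy$, then all four elements lie in $J$, and $sx \gL x \gL y \gL sy$. So $\theta \cap \mathcal L$ is a congruence, and dually so is $\theta \cap \mathcal R$.

Take distinct $\theta$-related elements $x$ and $y$, and put $z=xx'y$, where $x'$ is an inverse of $x$. Then $z$ is $\theta$-related to $x$, so $z \in J$ and $x \gR z \gL y$. Since $z \ne x$ or $z \ne y$, one of the two congruences is non-trivial and therefore equals $\theta$.
\end{proof}

\begin{lemma} \label{A2} Let $S$ be a finite regular LCR semigroup with no non-trivial congruence contained in $\mathcal J$. Then $S \in \var A_2$.
\end{lemma}

\begin{proof} Let $s \mathrel{\rho} t$ mean that $xsy \in J \Leftrightarrow xty \in J$ for every $\mathcal J$-class $J$ and all $x,y \in J$. This is a congruence. Taking $x=ss'$ and $y=s's$, where $s'$ is an inverse of $s$, and using symmetry, we see that $\rho \subseteq \mathcal J$. So $\rho$ is trivial.

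Fix a $\mathcal J$-class $J$. We first show that
\begin{equation} \label{e4}
as \in J \text{ and } sb \in J \quad \text{imply} \quad asb \in J.
\end{equation}
Put $e=ss'$. Let $c$ and $d$ be inverses of $ae$ and $sb$. The elements $f_1=ecae$ and $f_2=sbde$ lie in $eSe$, and $f_1 \gL ae \gR as$ and $f_2 \gR sb$. So they lie in $J$, and they are $\mathcal J$-related in $eSe$ as well. In a union of groups every $\mathcal J$-class is a subsemigroup. Therefore $ec(asb)de=f_1f_2 \in J$, which proves (\ref{e4}).

Now let $x,y \in J$. We assert that $xs_1 \cdots s_my \in J$ if and only if $xs_1 \in J$, $s_my \in J$, and each $s_is_{i+1}$ is $\mathcal J$-above $J$ or in $J$. These conditions are clearly necessary. Suppose that they hold. Since $J$ is regular, $s_is_{i+1}b_i \in J$ for some $b_i$. If $xs_1 \cdots s_i \in J$, then $xs_1 \cdots s_{i+1}b_i \in J$ by (\ref{e4}), and so $xs_1 \cdots s_{i+1} \in J$. Induction and one more use of (\ref{e4}) prove the assertion.

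Hence the $\rho$-class of the value of a word depends only on its first letter, its last letter and its subwords of length two. So $S$ satisfies every identity of $A_2$.
\end{proof}

Let $\Lambda^*$ be the left-right dual of $\Lambda$. The semigroups $B_2$ and $A_2$ are self-dual, so the duals of all the results above apply to $\Lambda^*$.

Let $\mathcal K$ be as in Theorem \ref{main} and let $S \in \mathcal K$. If $\mathcal K$ consists of orthodox semigroups, put $C=B_2$ and $T_0=B_2 \times \Gamma$, where $\Gamma$ is the direct product of the maximal subgroups of $S$. Otherwise put $C=T_0=A_2$. Define
\[T_1=\Lambda(T_0), \quad T_2=\Lambda^*(T_1), \quad T_3=\Lambda(T_2), \quad T_4=\Lambda^*(T_3), \quad \dots\]

\begin{theorem} \label{cover} Every $T_m$ is an FB member of $\mathcal K$. If $B_2^1 \notin \var S$, then $S \in \var T_m$ for some $m$, and so $S \times T_m$ is FB.
\end{theorem}

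\begin{proof} By Fact \ref{base}, Lemma \ref{props} and Theorem \ref{basis}, every $T_m$ is admissible, FB and in $\mathcal K$. Each $T_m$ embeds in $T_{m+1}$. We prove by induction on the order that every quotient $Q$ of $S$ lies in some $\var T_m$. By Fact \ref{lcr}, $Q$ is LCR.

Let $C=B_2$, so that $Q$ is orthodox. If $Q$ is inverse, then $Q \in \var T_0$ by Facts \ref{gamma} and \ref{base}. If it is not, choose a minimal non-trivial congruence $\theta \subseteq \gamma$. Let $C=A_2$, so that $Q$ is aperiodic. By Lemma \ref{A2}, either $Q \in \var T_0$ or we can choose a minimal non-trivial congruence $\theta \subseteq \mathcal J$.

In both cases $\theta$ meets $\mathcal H$ trivially, and it lies in $\mathcal L$ or in $\mathcal R$ by Lemma \ref{minimal}. By induction $Q/\theta \in \var T_j$ for all large $j$. Choose $j$ of the appropriate parity. Then $Q \in \var T_{j+1}$ by Lemma \ref{step} or its dual.
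\end{proof}

\section{Orthodox semigroups that encode homomorphisms of bipartite graphs}

For a semigroup $T$, let $D(T)$ consist of $T$ and the pairs $[p,q]$ with $p,q \in T^1$. We extend the multiplication of $T$ by
\[s[p,q]=[sp,q], \qquad [p,q]s=[p,qs], \qquad [p,q][p',q']=[p,q'] \qquad (s \in T).\]
Thus $[p,q]$ records the product before the first occurrence of a marker and the product after its last occurrence. The pairs form an ideal of idempotents. So $D$ preserves each of the properties of being regular, orthodox, aperiodic and LCR. If $c$ and $d$ are pairs, then $csd=cd$ for all $s \in D(T)$.

\begin{fact} \label{D} Let $T$ and $T'$ be finite semigroups.

(i) If $T \in \var T'$, then $D(T) \in \var D(T')$.

(ii) If $T$ satisfies ${\bf pup} \approx {\bf pvp}$ and $\con({\bf uv}) \subseteq \con({\bf p})$, then so does $D(T)$.
\end{fact}

\begin{proof} (i) The construction preserves embeddings and surjections, and $D((T')^k)$ embeds in $D(T')^k$.

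(ii) Either all variables take values in $T$, or the value of $\bf p$ is a pair.
\end{proof}

\begin{definition} A {\em template} $G$ is a finite set $E$ with two equivalence relations $\sim_1,\sim_2$ and three distinct elements $g_0,g_0',g_1$ such that $g_0 \sim_1 g_0'$ and $g_0 \sim_2 g_0'$. Let $H$ be a template with distinguished elements $h_0,h_0',h_1$. A {\em morphism} from $G$ to $H$ is a map that preserves both relations and sends $g_0$ to $h_0$ and $g_1$ to $h_1$. We write $G \to H$ if there is one. A template is {\em proper} if each of its relations has at least two classes.
\end{definition}

One should think of $E$ as the edge set of a bipartite graph with a doubled edge. Two edges are $\sim_i$-related when they share an endpoint on side $i$.

Let $K(G)$ be the set of triples $(e,\alpha,f)$ with $e,f \in E$ and $\alpha \subseteq \{1,2\}$, multiplied by
\[(e,\alpha,f)(e',\alpha',f')=(e,\ \alpha \cap \alpha' \cap \{i \mid f \sim_i e'\},\ f').\]
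We call the three coordinates the {\em source}, the set of {\em flags} and the {\em target}. The element $(e,\alpha,f)$ has the inverse $(f,\alpha,e)$. It is idempotent if and only if $e \sim_i f$ for all $i \in \alpha$. By transitivity, products of idempotents are idempotent. Every local submonoid consists of idempotents. So $K(G)$ is orthodox, aperiodic and LCR.

Put $M(G)=D(D(K(G)))$. We write $[p,q]$ for the {\em inner pairs}, added by the first application of $D$, and $\lb r,s \rb$ for the {\em outer pairs}, added by the second. Consider the elements of the form
\begin{equation} \label{e5}
\lb\, r,\,[(e,\alpha,f),\,q]\, \rb.
\end{equation}
Such an element is {\em special} if $1 \in \alpha$, $f=g_0$, and $q$ is an element of $K(G)$ that has the flag $2$ and the target $g_1$. For $s,s' \in M(G)$ we write $s \simeq s'$ if $s=s'$, or if $s$ and $s'$ are non-special elements of the form (\ref{e5}) that differ only in $f$. Left multiplication changes only $r$ in (\ref{e5}), so $\simeq$ is a left congruence.

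Form $\Lambda(M(G))$ with $C=B_2$. Identify the closed elements $\langle i,s,i' \rangle$ and $\langle i,s',i' \rangle$ whenever $s \simeq s'$, and make no other identifications. Closed elements are left zeros, so this is a congruence. We denote it by $\simeq$ too, and put
\[O(G)=\Lambda(M(G))/{\simeq}.\]
By Lemma \ref{props}, the finite semigroup $O(G)$ is orthodox, aperiodic and LCR.

\begin{lemma} \label{yes} If $H$ is proper and $G \to H$, then $O(G) \in \var O(H)$.
\end{lemma}

\begin{proof} An element of $\Lambda(M(G))$ is a nested expression that involves at most four elements of $K(G)$. We call them its {\em entries}. What remains when they are replaced by blanks is its {\em shape}. By the multiplication rules, the shape of a product depends only on the shapes of the factors. Moreover, each entry of the product is a product $k_1 \cdots k_l$ of entries of the factors, whose positions depend only on those shapes.

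Let ${\bf u} \approx {\bf v}$ hold in $O(H)$. Fix an evaluation in $\Lambda(M(G))$, and let $c$ and $d$ be the values of $\bf u$ and $\bf v$. We must show that $c \simeq d$. Let $\pi$ be any map from the set $E$ of $G$ to that of $H$. Apply $\pi$ to all sources and targets in the values of the variables. This gives an evaluation in $\Lambda(M(H))$, under which $\bf u$ and $\bf v$ have values $c_\pi \simeq d_\pi$.

The elements $c$ and $c_\pi$ have the same shape. An entry $(e,\alpha,f)=k_1 \cdots k_l$ of $c$ corresponds to an entry $(\pi(e),\alpha_\pi,\pi(f))$ of $c_\pi$. We assert that
\begin{equation} \label{e6}
i \in \alpha \iff i \in \alpha_\pi \text{ for every } \pi \text{ that preserves } \sim_i.
\end{equation}
The forward implication is clear. Let $i \notin \alpha$. If some $k_j$ lacks the flag $i$, take a constant map $\pi$. Otherwise the target of some $k_j$ is not $\sim_i$-related to the source of $k_{j+1}$. Send the $\sim_i$-class of this target to one element of $H$, and everything else to an element of another $\sim_i$-class. In both cases $i \notin \alpha_\pi$.

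The same holds for $d$. The relation $\simeq$ preserves shapes and flags, and the maps $\pi$ separate the elements of $E$. So either $c=d$, or $c$ and $d$ are closed elements with middle coordinates of the form (\ref{e5}) that differ only in $f$. In the latter case $c \simeq d$ unless one of the middle coordinates, say that of $c$, is special.

Suppose that it is, and take a morphism $\pi$. We may assume that only $g_0$ is sent to $h_0$, because any other such element can be sent to $h_0'$ instead. By (\ref{e6}), the middle coordinate of $c_\pi$ is special, and so $d_\pi=c_\pi$. Hence the coordinate $f$ of $d$ satisfies $\pi(f)=h_0$. Thus $f=g_0$ and $d=c$.
\end{proof}

For the converse we associate an identity with a template $G$ and a number $n \ge 1$. Its variables are $y$, $z$, $t$ and those in $X=\{x_{e,f} \mid e,f \in E\}$. Put $x=x_{g_0,g_0}$ and $x'=x_{g_0',g_0'}$.

For $i=1,2$, consider the digraph on $X$ with an edge from $x_{e,f}$ to $x_{e',f'}$ whenever $f \sim_i e'$. It is strongly connected, since $x_{e,f}\,x_{f,e'}\,x_{e',f'}$ is always a path. Let the word ${\bf Z}_i$ be a walk that uses every edge of this digraph. Choose ${\bf Z}_1$ to end with $x$ and ${\bf Z}_2$ to end with $x_{g_1,g_1}$. Put
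\[{\bf R}=y\,{\bf Z}_1\,x^n\,z\,{\bf Z}_2, \qquad {\bf R}'=y\,{\bf Z}_1\,(x')^n\,z\,{\bf Z}_2, \qquad {\bf P}={\bf R}\,t\,{\bf R}'\,t.\]
Our identity is
\begin{equation} \label{e7}
{\bf P}\,{\bf R}\,{\bf P} \approx {\bf P}\,{\bf R}'\,{\bf P}.
\end{equation}
Every subword of length two of $\bf PR$ or ${\bf PR}'$ occurs in $\bf P$. On both sides of (\ref{e7}), the only other subword of length two is $x_{g_1,g_1}y$. Hence (\ref{e7}) holds in $A_2$ and $B_2$. It also holds in every group of exponent dividing $n$.

\begin{lemma} \label{no} The identity (\ref{e7}) fails in $O(G)$. It holds in $O(H)$ whenever there is no morphism from $G$ to $H$.
\end{lemma}

\begin{proof} Let $o,o' \in I$ have colours $0$ and $1$. Consider the evaluation
\begin{align*}
x_{e,f} &\mapsto (o,(e,\{1,2\},f),0), & z &\mapsto (o,[1,1],0),\\
y &\mapsto (o',\lb 1,1 \rb,0), & t &\mapsto (o,\lb 1,1 \rb,1).
\end{align*}
The first mismatch of colours occurs at $x_{g_1,g_1}y$. The left side of (\ref{e7}) takes the value $\langle o',\lb 1,[p,q] \rb,o' \rangle$, where $p$ and $q$ are the values of ${\bf Z}_1x^n$ and ${\bf Z}_2$ in $K(G)$. Its middle coordinate is special. On the right side the target $g_0$ of $p$ is replaced by $g_0'$. So the two values are different in $O(G)$.

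Now suppose that there is no morphism from $G$ to $H$, and write $K=K(H)$.

\begin{claim} \label{c4} For every evaluation $\psi$ in $M(H)$ we have $\psi({\bf PR}) \simeq \psi({\bf PR}')$.
\end{claim}

\begin{proof} Assume that the two values are different. If a variable of $X \cup \{z\}$ were sent to an outer pair, then $\psi({\bf P})$ and $\psi(z{\bf Z}_2)$ would be outer pairs, and the values would agree. So $\psi(X \cup \{z\}) \subseteq D(K)$. If a variable of $X$ were sent to an inner pair, then $\psi({\bf Z}_1)$ and $\psi({\bf Z}_2)$ would be inner pairs, and again the values would agree. So $\psi(X) \subseteq K$.

The words ${\bf Z}_1$, ${\bf Z}_1x^n$ and ${\bf Z}_1(x')^n$ have the same first letter and the same subwords of length two. Hence
\[p=\psi({\bf Z}_1x^n)=(e,\alpha,f), \qquad p'=\psi({\bf Z}_1(x')^n)=(e,\alpha,f'),\]
where $\alpha$ is the set of flags of $\psi({\bf Z}_1)$, and $f,f'$ are the targets of $\psi(x),\psi(x')$. Both $xx$ and $x'x$ occur in ${\bf Z}_1$, so $f \sim_i f'$ for each $i \in \alpha$. Therefore $pk=p'k$ for all $k \in K$. Since our two values are different, $\psi(z)=[1,q_0]$ for some $q_0 \in K^1$. Put $q=q_0\psi({\bf Z}_2)$. Then
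\[\psi({\bf PR})=\psi({\bf P}y)\,[p,q], \qquad \psi({\bf PR}')=\psi({\bf P}y)\,[p',q].\]

The element $\psi({\bf P}y)$ is not in $K$, because $\bf P$ contains $z$. If it were an inner pair, or an outer pair whose second coordinate is an inner pair, then the two products would agree. So $\psi({\bf P}y)=\lb r,k \rb$ with $k \in K^1$. Our values are then $\lb r,[kp,q] \rb$ and $\lb r,[kp',q] \rb$. They have the form (\ref{e5}) and differ only in the target. It remains to show that neither is special.

Suppose that one is. Then $\psi({\bf Z}_i)$ has the flag $i$ for $i=1,2$. Let $\pi(g)$ be the target of $\psi(x_{g,g})$. We have $\pi(g_1)=h_1$ and $h_0 \in \{\pi(g_0),\pi(g_0')\}$. If $g \sim_i g'$, then $x_{g,g}x_{g',g'}$ and $x_{g',g'}x_{g',g'}$ occur in ${\bf Z}_i$. So both $\pi(g)$ and $\pi(g')$ are $\sim_i$-related to the source of $\psi(x_{g',g'})$. Thus $\pi$ preserves both relations. In particular, $\pi(g_0) \sim_i h_0$ for $i=1,2$. Redefining $\pi(g_0)$ to be $h_0$ gives a morphism, which is a contradiction.
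\end{proof}

Take an evaluation in $\Lambda(M(H))$. If the value of $\bf P$ is closed, then both sides of (\ref{e7}) equal it. Otherwise all variables have open values. Let $\psi$ give their middle coordinates. The values of $\bf PR$ and ${\bf PR}'$ are open and have the same outer coordinates.

If the colours do not match at $x_{g_1,g_1}y$, then both sides of (\ref{e7}) are closed, and they are $\simeq$-related by Claim \ref{c4}. If the colours match, we need $\psi({\bf PRP})=\psi({\bf PR}'{\bf P})$. By Claim \ref{c4}, the elements $\psi({\bf PR})$ and $\psi({\bf PR}')$ are either equal or outer pairs with the same first coordinate. In the second case $\psi({\bf P})$ is an outer pair too, since $\bf P$ contains all variables. Multiplying by it on the right erases the difference.
\end{proof}

\section{Non-finitely based extensions with an NP-hard membership problem}

Fix a cycle of length six, which we call the {\em hexagon}, and two opposite edges $g_0$ and $g_1$ in it. Let $Y$ be a graph that contains the hexagon. A {\em retraction} of $Y$ is a graph homomorphism onto the hexagon that fixes its six vertices.

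\begin{fact} \label{ret} \cite{FHH} It is NP-complete to decide whether a finite bipartite graph containing the hexagon has a retraction.
\end{fact}

Let $Y$ be such a graph, without isolated vertices. Number its two sides in agreement with a fixed numbering for the hexagon. The template $G(Y)$ consists of the edges of $Y$ and a second copy $g_0'$ of $g_0$. Two edges are $\sim_i$-related if they have the same endpoint on side $i$. From now on $H$ is the template of the hexagon itself. It is proper.

A retraction of $Y$ gives a morphism $G(Y) \to H$. Conversely, a morphism induces a graph homomorphism that fixes the four endpoints of $g_0$ and $g_1$. Each of the two remaining vertices of the hexagon is the only common neighbour, in the hexagon, of two of these endpoints. So it is fixed as well. Thus $G(Y) \to H$ if and only if $Y$ has a retraction.

Let $O_m(G)$ be the result of applying $D$ to $O(G)$ exactly $2m$ times. It is orthodox, aperiodic and LCR, so it belongs to each of the three classes $\mathcal K$.

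\begin{theorem} \label{hard} Let $S \in \mathcal K$ and $B_2^1 \notin \var S$. Take $m$ from Theorem \ref{cover} and put $\mathcal V=\var(S \times O_m(H))$. Then for every template $G$,
\begin{equation} \label{e8}
O_m(G) \in \mathcal V \iff G \to H.
\end{equation}
The variety $\mathcal V$ omits $B_2^1$, is NFB and has an NP-hard membership problem.
\end{theorem}

\begin{proof} The semigroup $S \times O_m(H)$ is regular and LCR, so $B_2^1 \notin \mathcal V$ by Fact \ref{lcr}. If $G \to H$, then $O_m(G) \in \mathcal V$ by Lemma \ref{yes} and Fact \ref{D}(i).

Suppose that there is no morphism from $G$ to $H$. Let ${\bf u}_0 \approx {\bf v}_0$ be the identity (\ref{e7}), with $n$ a period for $T_0$. It holds in $T_0$. Given ${\bf u}_j \approx {\bf v}_j$, take two new variables $a$ and $b$ and put
\[{\bf u}_{j+1}=(a{\bf u}_j)^2\,a\,{\bf u}_j\,b\,({\bf u}_jb)^2, \qquad {\bf v}_{j+1}=(a{\bf u}_j)^2\,a\,{\bf v}_j\,b\,({\bf u}_jb)^2.\]
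If $T_j$ satisfies ${\bf u}_j \approx {\bf v}_j$, then $T_{j+1}$ satisfies ${\bf u}_{j+1} \approx {\bf v}_{j+1}$ by Lemma \ref{props}(ii) or its dual. So ${\bf u}_m \approx {\bf v}_m$ holds in $T_m$, and hence in $S$. This identity is a consequence of (\ref{e7}), which holds in $O_m(H)$ by Lemma \ref{no} and Fact \ref{D}(ii). Therefore it holds in $\mathcal V$.

On the other hand, suppose that ${\bf u}_j$ and ${\bf v}_j$ take different values $c$ and $d$ in a semigroup $T$. Extend the evaluation to $D(D(T))$ by $a \mapsto [1,1]$ and $b \mapsto \lb 1,1 \rb$. Then ${\bf u}_{j+1}$ and ${\bf v}_{j+1}$ become outer pairs with first coordinates $[1,c]$ and $[1,d]$. By Lemma \ref{no} and induction, ${\bf u}_m \approx {\bf v}_m$ fails in $O_m(G)$. This proves (\ref{e8}).

We have $|K(G)|=4|E|^2$, $|D(T)|=|T|+(|T|+1)^2$ and $|\Lambda(T)|=24|T|$. Since $m$ is fixed, the multiplication table of $O_m(G(Y))$ can be computed from $Y$ in polynomial time. So (\ref{e8}) and Fact \ref{ret} give NP-hardness.

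Finally, we show that $\mathcal V$ is NFB, without any assumption from complexity theory. For $l \ge 2$, let $Y_l$ have the vertices $(j,c)$ with $0 \le j \le l$ and $c \in \{1,2,3\}$, and one more vertex $w$. Join $(j,c)$ to $(j+1,c')$ whenever $c \ne c'$, and join $w$ to the three vertices $(l,c)$. The levels $0$ and $1$ form the hexagon.

By induction on $j$, a retraction would have to send $(j,c)$ to $(j \bmod 2,c)$. This leaves no possible image for $w$. So $O_m(G(Y_l)) \notin \mathcal V$ by (\ref{e8}).

Let $G'$ be a template induced on at most $l-2$ elements of $G(Y_l)$, including the three distinguished ones. For some $j$ with $1 \le j<l$, it has no edge between the levels $j$ and $j+1$. Map the levels up to $j$ as above, and map all later vertices to the endpoints of one edge according to their sides. This shows that $G' \to H$, and so $O_m(G') \in \mathcal V$.

Each element of $O_m(G(Y_l))$ is represented by an expression that involves at most $8 \cdot 4^m$ elements of the template. Fix $k$ and take $l \ge 8 \cdot 4^mk+5$. Then any $k$ elements of $O_m(G(Y_l))$ lie in a subsemigroup $O_m(G')$ with $G'$ as above. Hence $O_m(G(Y_l))$ satisfies all identities of $\mathcal V$ in at most $k$ variables, although it does not belong to $\mathcal V$. Since $k$ is arbitrary, $\mathcal V$ is NFB.
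\end{proof}

Theorems \ref{cover} and \ref{hard} complete the proof of Theorem \ref{main}. Applying them in turn gives the following.

\begin{cor} \label{chain} Let $S \in \mathcal K$ and $B_2^1 \notin \var S$. Then $S$ begins an infinite sequence $S,S_1,S_2,\dots$ of members of $\mathcal K$, each a direct factor of the next, such that $S_j$ is FB for odd $j$, while for even $j$ the variety $\var S_j$ is NFB and has an NP-hard membership problem.
\end{cor}

Alternating chains of FB and NFB varieties were known for Rees quotients of free monoids \cite{JS} and, by work of Mashevitzky, for completely $0$-simple semigroups over the two-element group (see \cite[Section 2]{LN}). Corollary \ref{chain} shows that in $\mathcal K$ such a chain starts at every member whose variety omits $B_2^1$. Consequently, the FB finite orthodox semigroups cannot be characterized by adding Kad'ourek's examples, or any other semigroups, to $B_2^1$ as excluded members of the variety.

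\begin{thebibliography}{99}

\bibitem{LN} S. Bershadsky, S. Kublanovsky and G. Mashevitzky (eds.), {\em The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory}, arXiv:2604.04763.

\bibitem{FHH} T. Feder, P. Hell and J. Huang, {\em List homomorphisms and circular arc graphs}, Combinatorica 19 (1999), 487--505.

\bibitem{GSV} S. V. Gusev, O. B. Sapir and M. V. Volkov, {\em Strongly nonfinitely based monoids}, J. Comb. Algebra 9 (2025), 129--144.

\bibitem{Ho} J. M. Howie, {\em Fundamentals of Semigroup Theory}, Clarendon Press, Oxford, 1995.

\bibitem{J02} M. Jackson, {\em Small inherently nonfinitely based finite semigroups}, Semigroup Forum 64 (2002), 297--324.

\bibitem{J15} M. Jackson, {\em Flexible constraint satisfiability and a problem in semigroup equations}, arXiv:1512.03127.

\bibitem{JM} M. Jackson and R. McKenzie, {\em Interpreting graph colorability in finite semigroups}, Internat. J. Algebra Comput. 16 (2006), 119--140.

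\bibitem{JS} M. Jackson and O. Sapir, {\em Finitely based, finite sets of words}, Internat. J. Algebra Comput. 10 (2000), 683--708.

\bibitem{Ka} J. Kad'ourek, {\em Finite orthodox locally idempotent semigroups having no finite basis of biidentities}, J. Algebra (2003).

\bibitem{KR} J. Karnofsky and J. Rhodes, {\em Decidability of complexity one-half for finite semigroups}, Semigroup Forum 24 (1982), 55--66.

\bibitem{Mc} R. McKenzie, {\em Tarski's finite basis problem is undecidable}, Internat. J. Algebra Comput. 6 (1996), 49--104.

\bibitem{OP} S. Oates and M. B. Powell, {\em Identical relations in finite groups}, J. Algebra 1 (1964), 11--39.

\bibitem{Pe} M. Petrich, {\em Inverse Semigroups}, Wiley, New York, 1984.

\bibitem{Po} L. Pol\'ak, {\em On varieties of completely regular semigroups I, II}, Semigroup Forum 32 (1985), 97--123; 36 (1987), 253--284.

\bibitem{Ra} V. V. Rasin, {\em Varieties of orthodox Clifford semigroups}, Izv. Vyssh. Uchebn. Zaved. Mat. 1982, no. 11, 82--85.

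\bibitem{Re} N. R. Reilly, {\em The interval $[{\bf B}_2,{\bf NB}_2]$ in the lattice of Rees--Sushkevich varieties}, Algebra Universalis 59 (2008), 345--363.

\bibitem{MS} M. V. Sapir, {\em Problems of Burnside type and the finite basis property in varieties of semigroups}, Math. USSR-Izv. 30 (1988), 295--314.

\bibitem{MS1} M. V. Sapir, {\em Inherently nonfinitely based finite semigroups}, Math. USSR-Sb. 61 (1988), 155--166.

\bibitem{OS} O. Sapir, {\em Non-finitely based monoids}, Semigroup Forum 90 (2015), 557--586.

\bibitem{SV} L. N. Shevrin and M. V. Volkov, {\em Identities of semigroups}, Soviet Math. (Iz. VUZ) 29 (1985), no. 11, 1--64.

\bibitem{Tr1} A. N. Trahtman, {\em A basis of identities of the five-element Brandt semigroup}, Ural. Gos. Univ. Mat. Zap. 12 (1981), no. 3, 147--149.

\bibitem{Tr2} A. N. Trahtman, {\em Identities of a five-element $0$-simple semigroup}, Semigroup Forum 48 (1994), 385--387.

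\bibitem{V01} M. V. Volkov, {\em The finite basis problem for finite semigroups}, Sci. Math. Jpn. 53 (2001), 171--199.

\bibitem{V19} M. V. Volkov, {\em Identities in Brandt semigroups, revisited}, Ural Math. J. 5 (2019), no. 2; arXiv:1906.08175.

\end{thebibliography}

\end{document}
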